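\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\wedge}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathrm G}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\tM}{\widetilde M}
\numberwithin{equation}{section}

\title[Locally conformally closed G$_2$-structures]{Existence of locally conformally closed G$_{\mathbf2}$-structures with prescribed Lee form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta$ be any closed, non-exact 1-form on a compact 7-manifold. We prove that every G$_2$-structure is homotopic to one satisfying $d\f=\theta\W\f$, and that the twisted cohomology class of $\f$ can be prescribed. In particular, one can take $\f=d\beta-\theta\W\beta$. Hence a compact 7-manifold carries a G$_2$-structure which is locally, but not globally, conformal to a closed one if and only if it is spin and has positive first Betti number.
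\end{abstract}
\maketitle

\section{Introduction}

A G$_2$-structure on a 7-manifold $M$ is given by a 3-form $\f$ which is definite at every point. By \cite{Gray}, such forms exist precisely on spin manifolds. It is much harder to decide when $\f$ can be chosen in a given torsion class of Fern\'andez and Gray \cite{FeGr}.

For {\em closed} G$_2$-structures, defined by $d\f=0$, a main source of compact examples has been the quotients of Lie groups, beginning with \cite{Fer}. The relevant unimodular Lie algebras were classified in \cite{CoFe} in the nilpotent case, in \cite{FiRa} in the non-solvable case, and by Fino, Raffero and Salvatore \cite{FRS} when the center is non-trivial. These lists are short, and an invariant G$_2$-structure on a compact quotient of a Lie group is never exact \cite{FMR}.

\smallskip

A G$_2$-structure is {\em locally conformally closed} if
\begin{equation}\label{lcc}
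d\f=\theta\W\f
\end{equation}
for a closed 1-form $\theta$, called the {\em Lee form}. Up to a conformal change, this is the same as a closed G$_2$-structure on the universal cover on which the deck group acts by homotheties. These structures were studied in \cite{BaRa,FFR,FeUg}. The compact examples with non-exact Lee form given there come from Lie groups, or from mapping tori of 6-manifolds with a special SU(3)-structure. In the locally conformally torsion-free case the topology is severely restricted: if $\theta$ is not exact, then $M$ fibers over the circle with nearly K\"ahler fibers \cite{IPP,Ver}.

In this paper, we solve the existence problem for \eqref{lcc} whenever $\theta$ is not exact. We show that {\em on a compact connected 7-manifold, for every closed non-exact 1-form $\theta$, the equation \eqref{lcc} has a solution in every homotopy class of $\G_2$-structures and in every cohomology class of the operator $d-\theta\W$} (see Theorem \ref{main}). There is no assumption on the size or the rationality of $[\theta]$, and the zero class is allowed. The argument does not cover $\theta=0$. In particular, it does not decide whether $S^7$ has a closed G$_2$-structure, a problem recalled in \cite{FiFo}.

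\smallskip

General existence theorems are known for coclosed G$_2$-structures \cite{CrNo}, for closed definite 3-forms in dimension six \cite{Don2}, and for closed 3-forms of split G$_2$ type \cite{May}. All of them follow from convex integration. That method does not apply to \eqref{lcc}, because the definite forms with a given orientation and a given restriction to a hyperplane form a proper convex subset of the corresponding affine space. The closest analogue of our result is the existence theorem for conformally symplectic structures of Eliashberg and Murphy \cite{ElMu} and of Bertelson and Meigniez \cite{BeMe}. It rests on overtwisted contact structures \cite{BEM}, and it prescribes the Lee class only up to a large factor.

\smallskip

Our proof uses a family of constant forms $\f_\mu$, familiar from Donaldson's adiabatic limit \cite{Don1}, which are definite for $\mu>0$ and split for $\mu<0$. In Sect.~\ref{SectPrel}, we deduce from Mayther's work \cite{May} that \eqref{lcc} has split solutions. The task is then to make $\mu$ positive.

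In Sect.~\ref{SectTube}, we construct a closed 3-form near a hemisphere which plays the role of an overtwisted disc: in a tube attached to it, negative values of $\mu$ can be removed, however long the tube is (see Proposition \ref{absorb}). In Sect.~\ref{SectArc}, we show how to lead a single thin tube through the whole manifold.

In Sect.~\ref{SectMain}, we move the negative part of $\mu$ into this tube. Here we borrow from Lohkamp's covering arguments \cite{Loh} and from the transport of positivity along a plane field in the theory of confoliations \cite{ElTh}. The hemisphere itself encloses a region where $\mu<0$, so the tube has to enter this region at a scale much smaller than the one at which it started. This is achieved by first winding it many times around a loop on which $\theta$ has non-zero period. We end with some consequences of the theorem.

\section{Preliminaries}\label{SectPrel}

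Compact manifolds have no boundary unless otherwise stated.

\subsection{Definite forms in six and seven dimensions}\label{SectDef}
We use the following facts from \cite[Sect.~2.1]{FRS} and \cite{Don2}. A definite 3-form $\rho$ on an oriented six-dimensional vector space induces a complex structure $J$, which depends smoothly on $\rho$. A 3-form $dt\W\omega+\rho$ on $\R\oplus\R^6$ is definite if and only if $\rho$ is definite and, for one of the two orientations, $\omega(v,Jv)>0$ for all $v\ne0$. Thus it stays definite if we add $dt\W\omega'$, where $\omega'(v,Jv)\geq0$ for all $v$.

On $\R^7=\R^3\oplus\R^4$ we use coordinates $x=(x_1,x_2,x_3)$ and $y=(y_0,y')$, where $y'=(y_1,y_2,y_3)$. For cyclic $(i,j,k)$, let $\omega_i=dy_0\W dy_i+dy_j\W dy_k$, and put
\[
\f_\mu=\mu\,dx_{123}-\sum_i dx_i\W\omega_i,\qquad\mu\in\R .
\]
The form
\[
\f_1=dy_0\W\sum_i dx_i\W dy_i+\mathrm{Re}\,(dz_1\W dz_2\W dz_3),\qquad z=x+\sqrt{-1}\,y',
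\]
is definite. The form $\f_{-1}$ is {\em split}, i.e., its stabilizer is the split real form of $\G_2$. The group $\SO(4)$, acting on $\R^4$ and on $\R^3\cong\Lambda^2_+\R^4$, fixes every $\f_\mu$. It is a maximal compact subgroup of the stabilizer of $\f_{-1}$.

We write $\sigma^{p,q}$ for the part of a form $\sigma$ of degree $p$ in $dx$ and $q$ in $dy$, and we define $\mu(\sigma)$ by $\sigma^{3,0}=\mu(\sigma)\,dx_{123}$. The map $D_s(x,y)=(s^2x,s^{-1}y)$ multiplies $\sigma^{p,q}$ by $s^{2p-q}$. In particular,
\begin{equation}\label{scal}
D_s^*\f_\mu=\f_{s^6\mu}.
\end{equation}
So $\f_\mu$ is definite for $\mu>0$ and split for $\mu<0$. The form $\f_0$ is neither, since
\begin{equation}\label{null}
\iota_v\iota_w\f_0=0,\qquad v,w\in\R^3 .
\end{equation}

\begin{lemma}\label{pos}
There is $c_0>0$ such that the convex, $\SO(4)$-invariant set
\[
\cK=\left\{\sigma\ :\ |\sigma-\f_0|\le c_0,\ \ \mu(\sigma)>0,\ \ |\sigma^{2,1}|^2\le c_0^2\,\mu(\sigma)\right\}
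\]
consists of definite 3-forms.
\end{lemma}
\begin{proof}
If $\sigma\in\cK$ and $s^6=1/\mu(\sigma)$, then $|D_s^*\sigma-\f_1|\le2c_0+c_0^{3/2}$. Being definite is an open condition.
\end{proof}

We shall use this as follows. For any $C$ and all sufficiently small $\e>0$,
\begin{equation}\label{crit}
|\sigma-\f_0|\le c_0,\quad\mu(\sigma)\ge\e/2,\quad|\sigma^{2,1}|\le C\e\qquad\Longrightarrow\qquad\sigma\in\cK .
\end{equation}

\begin{lemma}\label{frames}
Every 3-form $\sigma$ in a small ball around $\f_0$ can be written as $\sigma=a^*\f_m$, where $a\in\mathrm{GL}^+(7,\R)$ and $m\in\R$ depend smoothly on $\sigma$, and $a=\mathrm{Id}$ when $\sigma$ is one of the forms $\f_\mu$.
\end{lemma}
\begin{proof}
It is enough to show that $(a,m)\mapsto a^*\f_m$ is a submersion at $(\mathrm{Id},0)$. It then has a local section containing the curve $(\mathrm{Id},\mu)$.

Varying $m$ gives the forms of type $(3,0)$. Adding 1-forms in $dy$ to the $dx_i$ gives those of type $(0,3)$. The orbit of $\f_1$ is open, and the off-diagonal blocks of $\mathfrak{gl}(7,\R)$ produce only the types $(2,1)$ and $(0,3)$ from $\f_1$. Hence the diagonal blocks give all forms of type $(1,2)$.

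Finally, the variation $y\mapsto y+\sum x_jv_j$ gives $-\sum dx_i\W dx_j\W\iota_{v_j}\omega_i$. This vanishes only if $I_iv_j=I_jv_i$ for all $i,j$, where $I_i$ is the complex structure of $\omega_i$. The quaternion relations then force $v_1=v_2=v_3=0$. So we obtain the whole twelve-dimensional space of forms of type $(2,1)$.
\end{proof}

\subsection{Twisted forms}
Let $\theta$ be a closed 1-form on $M$. Put $d_\theta=d-\theta\W$, and denote the cohomology of $d_\theta$ by $H^*_\theta(M)$. Since $d_{\theta+df}(e^f\sigma)=e^fd_\theta\sigma$, the solvability of \eqref{lcc} depends only on $[\theta]$.

Let $\pi:\tM\to M$ be the universal covering, and write $\pi^*\theta=dF$. For a form $\sigma$ on $M$, we set
\[
\widetilde\sigma=e^{-F}\pi^*\sigma .
\]
This correspondence turns $d_\theta$ into $d$.

An $\SO(4)$-structure on $M$ determines a metric $g$ and an orthogonal splitting $TM=H\oplus V$ modelled on $\R^3\oplus\R^4$. We call its frames {\em adapted}. On $\tM$ we use the rescaled $\SO(4)$-structure with metric $\widetilde g=e^{-2F/3}\pi^*g$. Then a 3-form $\sigma$ and its lift $\widetilde\sigma$ have the same components in adapted frames.

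Every G$_2$-structure on a compact manifold reduces to $\SO(4)$. Indeed, there are two pointwise independent vector fields by \cite{Tho}, and together with their cross product they span an associative plane field.

\subsection{Split solutions}
A subset of an affine space is {\em ample} if each of its path components has the whole space as convex hull. Mayther \cite{May} proves his h-principle for split 3-forms by showing that they meet every affine subspace parallel to $\xi\W\Lambda^2(\R^7)^*$, $\xi\neq0$, in an ample set. This has the following consequence.

\begin{proposition}\label{split}
Let $\alpha$ be a 3-form on $M,$ and let $\sigma$ be a split 3-form which equals $\alpha+d_\theta\beta_0$ near a compact domain with smooth boundary. Then $\sigma$ is homotopic, through split forms and relative to this domain, to a form $\alpha+d_\theta\beta$.
\end{proposition}
\begin{proof}
The map $j^1\beta\mapsto\alpha+d_\theta\beta$ is affine and surjective on each fiber of the jet bundle. It maps a principal subspace with conormal $\xi$ onto an affine space parallel to $\xi\W\Lambda^2T^*M$. Hence the preimage of the split forms is an open ample relation, and $\sigma$ lifts to a formal solution which is holonomic near the domain. Gromov's convex integration theorem gives the relative h-principle for open ample relations, see \cite[Ch.~18]{ElMi}.
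\end{proof}

\section{Closed G$_2$-structures on a long tube}\label{SectTube}

In this section, we work in $\R^7$ with the ordinary differential. Let
\[
p=|x|^2+|y|^2,\qquad B=\{p\le64\},\qquad Y=\{|x|\le1,\ |y|\le4\}\subset\mathrm{int}\,B .
\]
Let $\vartheta=|x|^{-3}\sum_{\mathrm{cyc}}x_i\,dx_j\W dx_k$ be the solid angle form, which is closed on $\{x\neq0\}$. We fix three smooth functions with values in $[0,1]$:
\begin{enumerate}[-]
\item $\chi(y)$, equal to $1$ for $|y|\le2$ and to $0$ for $|y|\ge4$;
\item $\zeta(r)$, equal to $0$ near $0$, to $1$ on $[1,12]$ and to $0$ on $[18,\infty)$, with $\zeta'<0$ on $(12,18)$;
\item $b(y_0)$, non-decreasing, equal to $0$ for $y_0\le\frac14$ and to $1$ for $y_0\ge\frac34$.
\end{enumerate}
For $L\ge0$, consider the diffeomorphism
\[
h_L(x,y_0,y')=(x,\,y_0+Lb(y_0),\,y'),
\]
and put $\chi_L=\chi\circ h_L^{-1}$. Then $\chi_L=1$ on $\{0\le y_0\le L+1,\ |y'|\le1\}$, and $|d\chi_L|$ is bounded independently of $L$. For $A\geq1$ and $\e>0$, we define
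\[
\sigma_L=\f_\e-\e A\,d\big(\chi_L\,\zeta(|x|)\,\vartheta\big).
\]
These forms are smooth and closed. They satisfy $\sigma_L-\f_0=O(A\e)$ uniformly in $L$, and
\begin{equation}\label{muL}
\mu(\sigma_L)=\e-\e A\,\chi_L\,\zeta'(|x|)/|x|^2 .
\end{equation}
Thus $\mu(\sigma_L)\geq\e$ outside $h_L(Y)$. By \eqref{crit}, $\sigma_L$ takes values in $\cK$ there, if $\e$ is small in terms of $A$.

The next result joins $\sigma_0$ to $\sigma_L$ across a shell. It is essential that the bound on $\e$ does not depend on $L$.

\begin{proposition}\label{stretch}
Let $\e$ be sufficiently small in terms of $A$. Then there are closed 3-forms $\widehat\sigma_L$, depending continuously on $L\geq0$, such that
\begin{enumerate}[{\rm i)}]
\item $\widehat\sigma_L$ is definite on $\{p\ge64\}$;
\item $\widehat\sigma_L=\sigma_0$ near $B$ and on $\{y_0\le\frac14\}$, and $\widehat\sigma_0=\sigma_0$ everywhere;
\item $\widehat\sigma_L=h_L^*\sigma_L$ on $\{p\ge100\}$.
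\end{enumerate}
\end{proposition}
\begin{proof}
Let $\omega=\sum dx_i\W dy_i$. From the definitions,
\begin{equation}\label{pull}
h_L^*\sigma_L=\sigma_0+Lb'(y_0)\,dy_0\W\omega .
\end{equation}
We shall replace $\omega$ by a closed semi-positive form which vanishes near $B$.

On the shell $\{64\le p\le100\}$, we estimate tensors in the coordinates $x$ and $\hat y=\e^{-1/2}y$. In these coordinates, $p$ has bounded first and second derivatives. On the part of the shell where $\chi\neq0$ we have $6\le|x|\le10$, so $\zeta=1$ there. Hence
\[
\e^{-1}\sigma_0=\f_1(x,\hat y)-A\,d\chi\W\vartheta ,
\]
and the last term is $O(A\sqrt\e)$ in $C^1$. Therefore $\sigma_0$ induces an almost complex structure $J$ on the slices $\{y_0=\mathrm{const}\}$ of the shell, with $J-J_0=O(A\sqrt\e)$ in $C^1$. Here $J_0$ has complex coordinates $x+\sqrt{-1}\,\hat y'$.

Let $d'$ be the differential along the slices, and let $d^c_Jp=-d'p\circ J$. Choose non-decreasing functions $f_1(p)$ and $f_2(p)$ which pass from $0$ to $1$ on $[65,81]$ and on $[81,99]$, respectively. Put
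\[
\eta_1=(1-f_2)\,d^c_Jp+f_2\,d^c_{J_0}p,\qquad\eta=f_1\,\eta_1 .
\]
We have
\[
d'd^c_{J_0}p=2(1+\e)\sum dx_i\W d\hat y_i=2(1+\e)\,\e^{-1/2}\,\omega .
\]
The form $d'\eta_1$ differs from this by $O(A\sqrt\e)$, so it tames $J$ for small $\e$. Moreover, $\eta_1=d_J^cp$ wherever $f_1'\ne0$. Thus, on the shell,
\[
d'\eta\,(v,Jv)=f_1\,d'\eta_1(v,Jv)+f_1'\left(d'p(v)^2+d'p(Jv)^2\right)\ge0 .
\]
Now define
\[
\widehat\sigma_L=\sigma_0+\frac{\sqrt\e}{2(1+\e)}\,Lb'(y_0)\,dy_0\W d\eta .
\]
This form is closed and satisfies ii). It satisfies iii) by \eqref{pull}. It is definite on the shell by the criterion recalled in Sect.~\ref{SectDef}, and beyond the shell by iii).
\end{proof}

For $r>0$, let $T_r=\{|x|\le r,\ |y'|\le r,\ 0\le y_0\le L+r\}$. We put
\[
\Omega=T_{20}\smallsetminus\mathrm{int}\,B,\qquad E=\{13\le|x|\le17,\ |y'|\le1,\ 0\le y_0\le L+1\}.
\]
The set $\Omega$ is a topological ball. Its boundary contains the hemisphere $\partial B\cap\{y_0\ge0\}$.

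\begin{proposition}\label{absorb}
There is an absolute constant $c_1>0$ with the following property. For every $C$, one can choose $A$ so that the following holds for all sufficiently small $\e$, uniformly in $L$. Let $\Delta$ be a closed 3-form on $T_{20}$ which vanishes for $y_0\le20$ and satisfies
\begin{equation}\label{hyp}
|\Delta|\le c_1,\qquad|\Delta^{3,0}|+|\Delta^{2,1}|\le C\e,\qquad\mu(\Delta)\ge-c_1\e\ \text{ outside }E .
\end{equation}
Then there is a closed $\G_2$-structure $\Phi$ on $\Omega$ which equals $\sigma_0+\Delta$ near $\partial\Omega$. Moreover, $\Phi$ is homotopic to $\sigma_0$ through definite forms which, near $\partial\Omega$, are of the form $\sigma_0+t\Delta$ with $t\in[0,1]$.
\end{proposition}
\begin{proof}
We denote absolute constants by $C'$. We first remove $\Delta$ from the middle of the tube.

On $T_{12}$, apply the Poincar\'e homotopy formula for the contraction $(tx,y)$, and then for the contraction $(0,y_0,ty')$ of $\{x=0\}$ to a segment. This gives a 2-form $k$ with $dk=\Delta$ which vanishes for $y_0\le20$. The first contraction sends type $(p,q)$ to type $(p-1,q)$, and the second one contributes only to $k^{0,2}$. Hence
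\[
|k|\le C'c_1,\qquad|k^{2,0}|+|k^{1,1}|\le C'C\e .
\]
Since $T_{12}$ is disjoint from $E$, we also have
\[
k^{2,0}=u\,|x|^3\vartheta,\qquad u=\int_0^1t^2\mu(\Delta)(tx,y)\,dt\ \ge\ -c_1\e .
\]
Choose a cut-off function $f=f_3(|x|)f_4(y)$ which equals $1$ on $T_{11}$ and $0$ outside $T_{12}$, with $f_3'\le0$ and $|df|\le C'$. Let
\[
\Delta'=\Delta-d(fk)=(1-f)\Delta-df\W k .
\]
Then $\Delta'=0$ on $T_{11}$, and $\mu(\Delta')=(1-f)\mu(\Delta)-f_3'f_4\,|x|\,u$. If $c_1$ is small enough, it follows that
\[
|\Delta'|\le c_0/2,\qquad|(\Delta')^{2,1}|\le C'C\e,\qquad\mu(\Delta')\ge-\e/2\ \text{ outside }E .
\]
On $E$ we have $\mu(\Delta')\ge-C\e$, while \eqref{muL} gives $\mu(\sigma_L)\ge\e+\e A/C'$. We choose $A\ge C'C$. By \eqref{crit}, for small $\e$ the form $\sigma_L+\Delta'$ takes values in $\cK$ outside $h_L(Y)$.

Next, cut off the vector field generating the isotopy $h_s$, $0\le s\le L$, outside $T_{11}$. We obtain an isotopy $H_s$ of $T_{20}$ which agrees with $h_s$ on $\{p\le101\}$ and is the identity near $\partial T_{20}$. On $\Omega$, define
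\[
\Phi=\begin{cases}\widehat\sigma_L&\text{if }p\le101,\\ H_L^*(\sigma_L+\Delta')&\text{if }p\ge100.\end{cases}
\]
The two expressions agree on the overlap, since $H_L$ maps it into $T_{11}$. The first is definite by Proposition \ref{stretch}. The second is definite because $H_L^{-1}(h_L(Y))\subset B$. By construction, $\Phi$ is closed and equals $\sigma_0+\Delta$ near $\partial\Omega$.

To obtain the homotopy, first replace $\Delta'$ by $t\Delta'$ and let $t$ decrease to $0$. This is allowed because $\cK$ is convex. Then replace $L$ by $s$ in the definition of $\Phi$ and let $s$ decrease to $0$.
\end{proof}

\section{Nets and arcs}\label{SectArc}

In this section, $M$ is a compact manifold with an $\SO(4)$-structure, and lengths refer to the metric $g_R=R^2g$. Normal coordinates $(x,y)$ are always taken with respect to an adapted frame. As $R\to\infty$, the structure converges to the flat one in these coordinates on balls of any fixed radius, uniformly in the center. We write $o(1)$ for errors which tend to zero uniformly in this limit. The constants $K$ and $D$ below do not depend on the $\SO(4)$-structure. Only the lower bounds for $R$ do.

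Let $\Pi_q(a,w)$ be the set $\{|x|\le a,\ |y|\le w\}$ in normal coordinates at $q$. A set is {\em $D$-separated} if its points have mutual distances at least $D$.

\begin{lemma}\label{net}
Given $D\ge1$ and $w\in(0,1)$, there is $K$ with the following property. If $Z\subset M$ is compact and $R$ is large, then there is a $D$-separated set $S$, within distance $K$ of $Z$, such that the sets $\Pi_q(K,w)$, $q\in S$, cover $Z$.
\end{lemma}
\begin{proof}
Let $a\ge2D$. Choose a maximal family of points $p_j\in Z$ for which the sets $\Pi_{p_j}(a,w/3)$ are disjoint. For large $R$, the sets $\Pi_{p_j}(2a+1,3w/4)$ cover $Z$.

We choose points $q_j$ in the 3-discs $\Pi_{p_j}(a,0)$ one after another. If the $i$-th disc comes within distance $D$ of the $j$-th, then
\[
\Pi_{p_i}(a,w/3)\subset\Pi_{p_j}(5a,D+2).
\]
Comparing volumes, this happens for at most $C'(D/w)^4$ indices $i$, where $C'$ is absolute. Each earlier point $q_i$ excludes a part of the $j$-th disc of volume at most $C'D^3$. So, if $a^3$ is a large multiple of $D^7w^{-4}$, we can choose $q_j$ at distance at least $D$ from all earlier points. The lemma follows with $K=4a$.
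\end{proof}

\begin{lemma}\label{arc}
Given a compact connected set $N\subset\tM$ and $\kappa\in(0,1)$, there is $D\geq1$ with the following property. Let $c$ be an embedded arc in $M$ tangent to $V,$ whose end point has a given lift in $N$. Let $R$ be large, and let $S\subset\pi(N)$ be a $D$-separated set at distance at least $D$ from $c$. Then $c$ extends to a smooth unit speed arc $\gamma$ such that
\begin{enumerate}[{\rm i)}]
\item the curvature of $\gamma$ and its angle with $V$ are at most $\kappa$;
\item $\mathrm{dist}(\gamma(s),\gamma(t))\ge\min\{|s-t|/2,\,1/\kappa\}$ for all $s,t$;
\item $\gamma$ passes through all points of $S$, and then continues for a length at least $1/\kappa$;
\item the lift of $\gamma\smallsetminus c$ starting at the given point stays within distance $20D$ of $N$.
\end{enumerate}
The lower bound for $R$ is uniform when $c$ varies in a $C^\infty$-compact family.
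\end{lemma}
\begin{proof}
We first take $D=1$. We construct an arc with the required angle, passing through $S$ and satisfying iv), for which
\begin{equation}\label{weak}
|\nabla\dot\gamma|\le\Lambda,\qquad\mathrm{dist}(\gamma(s),\gamma(t))\ge\Lambda^{-1}\min\{|s-t|,1\} .
\end{equation}
Here $\Lambda$ and all other bounds depend only on $\kappa$ and on the multiplicity of $\pi$ on a fixed compact neighborhood of $N$.

Lift each point of $S$ to $N$, add the lifted end point of $c$, and enlarge this set to a maximal 1-separated subset of $N$. Joining points at distance at most $2$ gives a connected graph. Walk around a spanning tree rooted at the end point of $c$. List the vertices of even depth at their first visit, and those of odd depth at their last visit. Consecutive vertices in this list are at distance at most $6$.

Let $q_0,q_1,\dots$ be their projections to $M$. Each unit ball contains a bounded number of them. Move those which do not come from $S$ or from $c$ by at most $1/10$. In this way we can arrange that the $q_j$ are $\delta$-separated and, for $j>0$, at distance at least $\delta$ from $c$, with $\delta\in(0,1)$ bounded below. For $j>0$, draw a geodesic segment of length $\delta/10$ centered at $q_j$ and tangent to $V$ there. Regard $c$ as the segment of index $0$.

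It remains to join the $j$-th segment to the next one inside the ball of radius $10$ around $q_j$. Color the indices with a bounded number of colors, so that the balls of radius $11$ of each color are disjoint. We add the connecting arcs one color at a time. We claim that at each stage the union of the arcs satisfies \eqref{weak} with a uniform constant, where $|s-t|$ is taken to be infinite on different components.

Otherwise, at the first stage where the claim fails, there is a sequence of local configurations with $R\to\infty$ for which no connecting arcs satisfy uniform bounds. Each configuration consists of a bounded number of arcs with the bounds of the previous stage. A subsequence therefore converges in $C^1$ to a configuration of disjoint embedded arcs in flat $\R^7$, and the two segments to be joined converge smoothly.

The vectors making an angle less than $\kappa$ with $\R^4$ form a connected open cone whose convex hull is $\R^7$. By one-dimensional convex integration \cite[Ch.~17]{ElMi}, the two limit segments can be joined smoothly, inside the ball, by a path with velocity in this cone. After a generic small perturbation, this path is embedded and misses the other arcs. Slightly adjusted near its ends, it gives connecting arcs with uniform bounds for all late terms of the subsequence. This contradiction proves the claim.

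Finally, apply this construction to the metric $g_{R/D}$. With respect to $g_R$, the curvature is at most $\Lambda/D$, and the distance in ii) is at least $\Lambda^{-1}\min\{|s-t|,D\}$. For large $D$, the second bound gives ii) when $|s-t|\ge\Lambda/\kappa$, and the first gives ii) when $|s-t|\le\Lambda/\kappa$. The other conditions also hold for large $D$.
\end{proof}

\section{An existence result}\label{SectMain}

\begin{theorem}\label{main}
Let $M$ be a compact connected 7-manifold, let $\theta$ be a closed non-exact 1-form on $M,$ and let $a\in H^3_\theta(M)$. Then every $\G_2$-structure on $M$ is homotopic to a $\G_2$-structure $\f$ such that
\[
d\f=\theta\W\f,\qquad[\f]=a .
\]
\end{theorem}

\begin{proof}
{\em Step 1. A neighborhood of a loop.}
Since $\theta$ is not exact, there is an embedded loop on which its period is $-3\log\lambda$, for some $\lambda\ge2$. Consider the cones
\[
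\cC_r=\{y_0>0,\ |x|^2+|y'|^2\le r^2y_0^2\}\subset\R^7 .
\]
We identify a closed tubular neighborhood of the loop with the quotient of $\cC_1$ by the homothety of ratio $\lambda$. After a conformal change, we may assume that $\theta=-3\,d\log y_0$ near it.

We regard $\cC_1$ as a subset of $\tM$, with $F=-3\log y_0$ on it. Let $\mathsf t$ be the deck transformation which acts on $\cC_1$ as multiplication by $\lambda$. Then $\mathsf t^*\widetilde\sigma=\lambda^3\widetilde\sigma$ for every form $\sigma$ on $M$, and $\mathsf t^*\widetilde g=\lambda^2\widetilde g$.

The space of positively oriented definite forms is homotopy equivalent to $\SO(7)/\G_2$, and $\pi_1\SO(6)$ maps onto its fundamental group. So we can choose the orientation and the framing of the neighborhood in such a way that, after a homotopy, the given G$_2$-structure lifts to $\f_1$ near $\cC_1$. We reduce it to $\SO(4)$. Since $\G_2/\SO(4)$ is simply connected, we may assume that the reduction is the standard one near $\cC_1$.

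\smallskip
{\em Step 2. The route of the tube.}
Let $x_*=(100,0,0)$, and let $\iota$ be the translation
\[
\iota(x,y_0,y')=(x+x_*,\,y_0+1000,\,y').
\]
It maps $T_\infty=\{|x|\le20,\ |y'|\le20,\ y_0\ge-20\}$ into $\cC_{1/4}$. Since $\lambda\ge2$, the projection $\pi$ is injective on the slab
\[
\Sigma=\cC_1\cap\{|x-x_*|\le20\}.
\]
Thus $\pi\iota(T_\infty)$ is an embedded tube, which spirals towards the loop. Put
\[
W=\overline{\pi\iota\big((T_\infty\cap\{y_0\ge0\})\smallsetminus\mathrm{int}\,B\big)},\qquad
Z_0=\big(M\smallsetminus\mathrm{int}\,\pi(\cC_{1/2})\big)\cup\pi\iota(Y).
\]
These are disjoint compact sets.

Fix an arc $c\subset\cC_{1/4}\cap\{x=0\}$ which is a graph over $1\le y_0\le3/2$, begins with a piece of the $y_0$-axis, and ends off the axis. The set $Z_0$ and the end point of $\pi(c)$ lie in one component of $M\smallsetminus W$. Indeed, from the end point of $c$ one can leave the cone by increasing $|y'|$. From $\iota(Y)$ one can do the same, after first moving into $\iota(\{y_0<0\})$.

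We now choose:
\begin{enumerate}[-]
\item a connected open set $U$ containing $Z_0$ and the end point of $\pi(c)$, with $\overline U\cap W=\emptyset$;
\item a compact neighborhood $Z\subset U$ of $Z_0$ which is disjoint from $\pi(c)$;
\item a compact connected set $N\subset\pi^{-1}(U)$ whose interior contains the end point of $c$ and satisfies $Z\subset\pi(\mathrm{int}\,N)$;
\item a number $\ell\ge1$ such that $\ell^{-1}<e^{F/3}<\ell$ on $N\cup c$.
\end{enumerate}

\smallskip
{\em Step 3. The constants.}
Let $\kappa>0$ be such that $\ell\kappa$ is a sufficiently small absolute constant. Let $D$ be given by Lemma \ref{arc}, and let $K$ be given by Lemma \ref{net} for this $D$ and $w=1/(8\ell)$.

Choose a compactly supported function $n(x)$ on $\R^3$ with integral zero such that, outside $\{14\le|x|\le16\}$, we have $n\ge0$ everywhere and $n\ge3$ for $|x|\le2\ell K$. Write $n\,dx_{123}=d\nu_0$, with $\nu_0$ compactly supported. Let $\nu=\chi(8y)\,\nu_0$, so that
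\[
\mu(d\nu)=\chi(8y)\,n(x).
\]
The constants $C_1$ and $C$ appearing below depend only on $\ell$, $D$ and $\nu$. We choose $A$ from $C$ by Proposition \ref{absorb}, and then we fix a sufficiently small $\e>0$. Notice that none of these choices depends on the $\SO(4)$-structure.

\smallskip
{\em Step 4. A first solution.}
We claim that there are a $d_\theta$-closed form $\psi$ in the class $a$ and an $\SO(4)$-structure, homotopic to the one of Step 1, such that
\begin{enumerate}[a)]
\item $\psi=\f_m$ in adapted frames, for a function $m$ with $|m|\le\e$ on $M$ and $m=\e$ outside $Z$;
\item $\iota^*\widetilde\psi=\sigma_0$ on $T_\infty$;
\item near $c$, the $\SO(4)$-structure on $\tM$ is the standard one and $\widetilde\psi=\f_\e$.
\end{enumerate}

The twisted cohomology of a tubular neighborhood of a circle vanishes in degree three. So Proposition \ref{split} applies to a representative $\alpha$ of $a$ and to the split form which is $\f_{-\e}$ in adapted frames. It gives a split form in the class $a$ whose lift is $\f_{-\e}$ on $\cC_1$. Since $\SO(4)$ is maximal compact in the stabilizer of $\f_{-\e}$, the $\SO(4)$-structure can be carried along the homotopy, relative to $\pi(\cC_1)$.

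Let $\xi$ be a function of degree zero on $\cC_1$ which equals $1$ on $\cC_{1/2}$ and $0$ near $\partial\cC_1$. On $\cC_1$, add to $\f_{-\e}$ the form
\[
2\e\,d(\xi\,x_1\,dx_2\W dx_3).
\]
Its primitive is homogeneous of degree three, so this is a $d_\theta$-exact change on $M$. The lift is now $\f_\e$ on $\cC_{1/2}$. Next, add $\iota_*(\sigma_0-\f_\e)$ and its images under the powers of $\lambda^{-3}\mathsf t^*$. This is again a $d_\theta$-exact change. The resulting form $\psi$ satisfies b), and it is definite outside $Z_0$.

Both changes are $O(A\e)$. By Lemma \ref{frames}, the $\SO(4)$-structure can be deformed on $\pi(\cC_1)$ so that $\psi=\f_m$ in adapted frames. Here $m>0$ outside $Z_0$. Choose a positive smooth function $m'\geq|m|$ which equals $m$ outside $Z$, and rescale the frames as in \eqref{scal}, with $s^6=\e/m'$. Then a) and c) hold, and the claim is proved.

\smallskip
{\em Step 5. Concentrating the negative part.}
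Let $R=\lambda^k$, where $k$ is a large integer. From now on $\e$ is fixed and only $R$ varies.

Let $S$ be the set given by Lemma \ref{net} for $Z$. Let $c_k$ be the translate of $c$ by $\lambda^{-k}x_*$ in the $x$-direction. For large $k$, Lemma \ref{arc} extends $\pi(c_k)$ to an arc $\gamma$ through $S$. Let $\widetilde\gamma$ be its lift extending $c_k$. The bounds $\ell^{-1}<e^{F/3}<\ell$ hold along $\widetilde\gamma$.

For $q\in S$, take normal coordinates for $R^2\widetilde g$ at the lift of $q$ on $\widetilde\gamma$. Let $\nu_q$ be the 2-form on $M$, supported near $q$, for which $R^3\widetilde\nu_q=\nu$ in these coordinates. Let $E_q\subset M$ be the projection of $\{14\le|x|\le16,\ |y|\le\frac12\}$. We define
\[
\psi'=\psi+\e\sum_{q\in S}d_\theta\nu_q .
\]
In suitable adapted frames, $d_\theta\nu_q$ has the components of $d\nu$, up to $o(1)$. The supports of the $\nu_q$ have bounded $g_R$-diameter, and $S$ is $D$-separated. So the number of supports containing any given point is bounded in terms of $\ell$, $D$ and $\nu$.

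Outside $E_q$ we have $\mu(d_\theta\nu_q)\ge-o(1)$, and on $\Pi_q(K,w)\smallsetminus E_q$ we have $\mu(d_\theta\nu_q)\ge3-o(1)$. The sets $\Pi_q(K,w)$ cover $Z$. Together with a), this gives, in adapted frames,
\begin{equation}\label{est}
|\psi'-\f_0|\le C_1\e\ \text{ on }M,\qquad\mu(\psi')\ge\e-o(1)\ \text{ outside }\bigcup_qE_q .
\end{equation}
By \eqref{crit}, $\psi'$ takes values in $\cK$ outside the sets $E_q$. Moreover, $\psi'=\psi$ near $W$.

\smallskip
{\em Step 6. The tube.}
The map $\mathsf t^k$ is an isometry from $R^2\widetilde g$ to $\widetilde g$. It sends the initial piece of $c_k$ into the axis of $\iota(T_\infty)$. Follow this axis from $\iota(0)$ to the initial point of $\mathsf t^k(\widetilde\gamma)$, and then follow $\mathsf t^k(\widetilde\gamma)$. Parametrize the resulting smooth arc $\Gamma$ by its $\widetilde g$-length $y_0\in[0,L+20]$.

Along $\mathsf t^k(\widetilde\gamma)$, choose adapted frames $(e_1,e_2,e_3,v_0,\dots,v_3)$ such that $v_0$ points along the $V$-component of $\dot\Gamma$. The group $\SO(4)$ is transitive on the unit sphere of $\R^4$. So, by Lemma \ref{arc} i), we can take these frames to have covariant derivative $O(\ell\kappa)+o(1)$, and to be standard on the initial straight piece. Define $\Psi:T_{20}\to\tM$ by $\Psi=\iota$ on the straight part, and by
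\[
\Psi(x,y)=\exp_{\Gamma(y_0)}\Big(\sum_{i=1}^3x_ie_i+\sum_{i=1}^3y_iv_i\Big)
\]
on the rest. The two definitions match by c).

The map $\pi\Psi$ embeds $\Omega$ in $M$. Indeed, the straight part and the part around $\mathsf t^k(c_k)$ form an embedded tube in $\Sigma$. The part around $\gamma$ has $g_R$-radius at most $30\ell$, so it is embedded by Lemma \ref{arc} i) and ii). Finally, the straight part of $\Omega$ is mapped into $W$, while the part around $\gamma\smallsetminus\pi(c_k)$ lies in $U$ by iv).

On $\Omega$, let
\[
\Delta=\Psi^*\widetilde{\psi'}-\sigma_0 .
\]
This closed form vanishes on the straight part by b), and we extend it by zero to $T_{20}$. We check that it satisfies \eqref{hyp}.

Beyond the straight part we have $\sigma_0=\f_\e$. There, $d\Psi$ sends the standard frame to an adapted frame, up to an error $O(\ell\kappa)+o(1)$. It sends the vectors $\partial_{x_i}$ to an oriented orthonormal frame of $H$ up to an error which is only $o(1)$, because this holds exactly for the flat structure. By \eqref{null} and \eqref{est}, we obtain
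\begin{gather*}
|\Delta|=O(\ell\kappa+C_1\e)+o(1),\qquad|\Delta^{3,0}|+|\Delta^{2,1}|=O(C_1\e)+o(1),\\
\mu(\Delta)=\mu(\psi')-\e+o(1),
\end{gather*}
with absolute implied constants. Near a point of $S$, the tube coordinates differ from normal coordinates by a translation in $y_0$ and an error $O(\ell\kappa)+o(1)$. Together with Lemma \ref{arc} iii), this shows that every $E_q$ lies in $\pi\Psi(E)$. Hence \eqref{hyp} holds for large $k$, with $C$ an absolute multiple of $C_1$.

\smallskip
{\em Step 7. Conclusion.}
Let $\Phi$ be given by Proposition \ref{absorb}. Define $\f$ by $\Psi^*\widetilde\f=\Phi$ on $\pi\Psi(\Omega)$, and by $\f=\psi'$ elsewhere. Then $\f$ is smooth, definite and $d_\theta$-closed.

The form $\Phi-\sigma_0-\Delta$ is closed and has compact support in the interior of the ball $\Omega$. So it has a compactly supported primitive, and $[\f]=[\psi']=a$.

It remains to determine the homotopy class. With respect to the adapted frames of $M$, the form $\sigma_0$ on $\Omega$ takes values in $\cK$. On the straight part this follows from a) and b), and on the rest from the estimates for $d\Psi$. The same is true of $\psi'$ outside the sets $E_q$, and hence of $\sigma_0+t\Delta$ near $\partial\Omega$. Since $\cK$ is convex, the homotopy of Proposition \ref{absorb} extends to a homotopy from $\f$ to a form with values in $\cK$ on all of $M$. That form is homotopic to the one which equals $\f_\e$ in adapted frames. By Step 4, this is homotopic to the given G$_2$-structure.
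\end{proof}

\begin{remark}
The non-exactness of $\theta$ is used to make $R=\lambda^k$ arbitrarily large while $\psi$ stays fixed. For $\theta=0$ the tube would keep the size of the hemisphere from which it starts, and the proof would break down.
\end{remark}

\begin{corollary}
A compact connected 7-manifold admits a locally conformally closed $\G_2$-structure with non-exact Lee form if and only if it is spin and $b_1(M)>0$. In that case, for every closed non-exact $\theta$, the space of $\G_2$-structures of the form $d\beta-\theta\W\beta$ has infinitely many path components.
\end{corollary}
\begin{proof}
The first assertion follows from \cite{Gray} and Theorem \ref{main}. For the second, take $a=0$ and recall that the homotopy classes of G$_2$-structures with a given spin structure form a $\mathbb Z$-torsor \cite[Lemma 1.1]{CrNo}.
\end{proof}

\begin{example}
The corollary applies to $M\#(S^1\times S^6)$ for every compact connected spin 7-manifold $M$. It also applies to every compact quotient $\Gamma\backslash\G$ of a seven-dimensional simply connected solvable Lie group by a lattice. Such a quotient is parallelizable, and it has non-zero invariant closed 1-forms $\theta$, none of which is exact. It therefore carries G$_2$-structures of the form $d\beta-t\,\theta\W\beta$ for every $t\ne0$, whether or not the Lie algebra of $\G$ admits closed G$_2$-structures.
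\end{example}

Our last result concerns closed G$_2$-cobordisms in the sense of \cite{Don2}.

\begin{corollary}
Let $X$ be a compact connected spin 6-manifold, and let $r>0$, $r\ne1$. Then $X\times\R$ admits an exact $\G_2$-structure which is multiplied by $r$ under the unit translation. In particular, there are an exact definite 3-form $\rho$ on $X$ and a closed $\G_2$-structure on $X\times[0,1]$ with boundary values $\rho$ and $r\rho$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} to $X\times\R/\mathbb Z$, with $\theta=-(\log r)\,dt$ and $a=0$. If $\f=d_\theta\beta$, then $r^t\f=d(r^t\beta)$ has the required properties.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BaRa} G.~Bazzoni, A.~Raffero, Special types of locally conformal closed G$_2$-structures, {\em Axioms} 7 (2018), 90.
\bibitem{BeMe} M.~Bertelson, G.~Meigniez, Conformal symplectic structures, foliations and contact structures, arXiv:2107.08839.
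\bibitem{BEM} M.~S.~Borman, Y.~Eliashberg, E.~Murphy, Existence and classification of overtwisted contact structures in all dimensions, {\em Acta Math.} 215 (2015).
\bibitem{CoFe} D.~Conti, M.~Fern\'andez, Nilmanifolds with a calibrated G$_2$-structure, {\em Differential Geom. Appl.} 29 (2011).
\bibitem{CrNo} D.~Crowley, J.~Nordstr\"om, New invariants of G$_2$-structures, {\em Geom. Topol.} 19 (2015).
\bibitem{Don1} S.~Donaldson, Adiabatic limits of co-associative Kovalev--Lefschetz fibrations, in {\em Algebra, Geometry, and Physics in the 21st Century}, Birkh\"auser, 2017.
\bibitem{Don2} S.~Donaldson, Remarks on G$_2$-manifolds with boundary, arXiv:1802.09694.
\bibitem{ElMi} Y.~Eliashberg, N.~Mishachev, {\em Introduction to the h-principle}, Amer. Math. Soc., 2002.
\bibitem{ElMu} Y.~Eliashberg, E.~Murphy, Making cobordisms symplectic, {\em J. Amer. Math. Soc.} 36 (2023).
\bibitem{ElTh} Y.~Eliashberg, W.~Thurston, {\em Confoliations}, Amer. Math. Soc., 1998.
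\bibitem{Fer} M.~Fern\'andez, An example of a compact calibrated manifold associated with the exceptional Lie group G$_2$, {\em J. Differential Geom.} 26 (1987).
\bibitem{FFR} M.~Fern\'andez, A.~Fino, A.~Raffero, Locally conformal calibrated G$_2$-manifolds, {\em Ann. Mat. Pura Appl.} 195 (2016).
\bibitem{FeGr} M.~Fern\'andez, A.~Gray, Riemannian manifolds with structure group G$_2$, {\em Ann. Mat. Pura Appl.} 132 (1982).
\bibitem{FeUg} M.~Fern\'andez, L.~Ugarte, A differential complex for locally conformal calibrated G$_2$-manifolds, {\em Illinois J. Math.} 44 (2000).
\bibitem{FiFo} A.~Fino, U.~Fowdar, Strong G$_2$-structures with torsion: a survey and new examples, arXiv:2611.04460.
\bibitem{FMR} A.~Fino, L.~Mart\'in-Merch\'an, A.~Raffero, Exact G$_2$-structures on compact quotients of Lie groups, arXiv:2108.11664.
\bibitem{FiRa} A.~Fino, A.~Raffero, Closed G$_2$-structures on non-solvable Lie groups, arXiv:1712.09664.
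\bibitem{FRS} A.~Fino, A.~Raffero, F.~Salvatore, Closed G$_2$-structures on unimodular Lie algebras with non-trivial center, arXiv:2103.11628.
\bibitem{Gray} A.~Gray, Vector cross products on manifolds, {\em Trans. Amer. Math. Soc.} 141 (1969).
\bibitem{IPP} S.~Ivanov, M.~Parton, P.~Piccinni, Locally conformal parallel G$_2$ and Spin(7) manifolds, {\em Math. Res. Lett.} 13 (2006).
\bibitem{Loh} J.~Lohkamp, Metrics of negative Ricci curvature, {\em Ann. of Math.} 140 (1994).
\bibitem{May} L.~H.~Mayther, Relative h-principles for closed stable forms, arXiv:2309.08721.
\bibitem{Tho} E.~Thomas, Vector fields on manifolds, {\em Bull. Amer. Math. Soc.} 75 (1969).
\bibitem{Ver} M.~Verbitsky, An intrinsic volume functional on almost complex 6-manifolds and nearly K\"ahler geometry, {\em Pacific J. Math.} 235 (2008).
\end{thebibliography}

\end{document}
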